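\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\mor}{\operatorname{mor}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Intervals of average actions]{Symplectically degenerate maxima\\ and intervals of average actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Hamiltonian diffeomorphism of the standard symplectic $2d$-torus with a symplectically degenerate maximum of action $c$. By a theorem of Hingston, reproved by Mazzucchelli, $c$ is not isolated in the average-action spectrum of $\phi$. We show that this spectrum is dense in a whole interval $[c,c+\delta]$. We also show that the spectrum is dense in some interval whenever $\phi$ has finitely many contractible fixed points. The proofs combine generating functions with Smith theory.
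\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The abundance of periodic orbits in a Hamiltonian system can be measured by counting them, or by looking at the values that the action takes on them. The first point of view is that of the Conley conjecture, according to which a Hamiltonian diffeomorphism $\phi$ of the standard torus $(\T^{2d},\omega)$ always has infinitely many contractible periodic points. The non-degenerate case is due to Conley and Zehnder \cite{CZ84} and, on closed symplectically aspherical manifolds, to Salamon and Zehnder \cite{SZ92}. Hingston \cite{Hin09} proved the conjecture for tori, and Ginzburg \cite{Gin10} for closed symplectically aspherical manifolds.

The second point of view enters at the hardest step of these proofs. This step concerns a special kind of fixed point, called a symplectically degenerate maximum, and the \emph{average-action spectrum} of $\phi$, which is the set of ratios between the action and the period of its contractible periodic orbits. It asserts that the action of a symplectically degenerate maximum, isolated as a fixed point of every iterate, is an accumulation point of this spectrum. In this form the statement is the main theorem of Mazzucchelli's paper \cite{Maz13}, where it is proved with generating functions. Later work enlarged the class of ambient manifolds \cite{GG09,Hei12}, and Bai, Shelukhin, Wilkins and Xu \cite{BSWX26} have now shown that a symplectically degenerate maximum forces infinitely many periodic points on any closed symplectic manifold. On $\T^2$, Yan \cite{Yan14} proved that periodic points accumulate at the maximum itself.

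Much more is known about the spectrum on the two-dimensional disc. For compactly supported area-preserving maps, Alizadeh, Cristofaro-Gardiner, Pirnapasov and Shelukhin \cite[Theorem~3.1]{ACPS26} proved that its closure contains every finite bar of the Floer barcode with $\Z_p$ coefficients; see also \cite{MAV26}. This is the closest result to ours that we know. It does not carry over to the torus, where the spectrum may consist of the two ends of a finite bar and nothing else (Section~\ref{s:examples}).

We show that on tori of every dimension a symplectically degenerate maximum nevertheless produces an interval of average actions.

\begin{thm}\label{t:main}
Let $\phi$ be a Hamiltonian diffeomorphism of $(\T^{2d},\omega)$, $d\geq1$, having a symplectically degenerate maximum with action $c$. Then the average-action spectrum of $\phi$ is dense in $[c,c+\delta]$ for some $\delta>0$. Indeed, every number in this interval is a limit of average actions of contractible periodic points whose basic periods are primes tending to infinity.
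\end{thm}

The spectrum has measure zero by Sard's theorem, so it can never contain an interval itself. Theorem~\ref{t:precise} below is a sharper version of Theorem~\ref{t:main}. It requires no isolation hypothesis, and it approximates each point of the interval within $O(1/n)$ by the average action of an $n$-periodic point, for infinitely many $n$. It also gives density in $[c-\delta,c+\delta]$ when a single generating function describes $\phi$, or when $c$ is the largest action of a contractible fixed point.

The same method applies to fixed points with non-zero average Maslov index (Theorem~\ref{t:nonzero}). The two cases together give the following strengthening of the Conley conjecture for tori.

\begin{thm}\label{t:conley}
If a Hamiltonian diffeomorphism of $(\T^{2d},\omega)$ has finitely many contractible fixed points, then its average-action spectrum is dense in an interval of positive length. Periodic points of prime basic period suffice for this.
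\end{thm}

The proofs have a global part and a local part. The global part says that, between two gaps of the spectrum, the cohomology of the sublevel sets of the action does not depend on the period, and hence lies in bounded Maslov degrees. The idea of comparing consecutive prime periods in this way is taken from G\"urel \cite{Gur14}. The local part shows that, in prime period $p$, a symplectically degenerate maximum changes the $\Z_p$-equivariant cohomology of the sublevel sets in Maslov degrees proportional to $p$. Its main step is an equivariant counterpart of the homological vanishing lemma of \cite{Maz13}, which goes back to \cite{Hin09} and \cite{BK83}. The two parts are incompatible by Smith theory. Smith theory has been applied to generating functions in \cite{CG19,All20} and to Floer homology in \cite{SZ19}. Our use of Euler classes and equivariant linking follows the index theories of Fadell and Rabinowitz \cite{FR78} and of Benci \cite{Ben82}.

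We do not locate the orbits that we find. In particular, we do not answer the question, raised in \cite{Hin09,Maz13}, whether periodic points accumulate at a symplectically degenerate maximum when $d\geq2$. Nor do we know whether the interval in Theorem~\ref{t:main} can always be taken two-sided.

\subsection{Organization of the paper}
Section~\ref{s:prelim} sets up the discrete symplectic action and the equivariant tools, and contains the global part of the argument. Section~\ref{s:sdm} treats symplectically degenerate maxima and proves Theorem~\ref{t:main}. Section~\ref{s:conley} proves Theorem~\ref{t:conley}.

\section{Preliminaries}\label{s:prelim}

We fix a smooth Hamiltonian diffeomorphism $\phi$ of $\T^{2d}=\R^{2d}/\Z^{2d}$, with coordinates $z=(x,y)$ and symplectic form $\omega=\mathrm dx\wedge\mathrm dy$.

\subsection{The discrete symplectic action}\label{s:action}
We use Chaperon's variational principle \cite{Cha84}, as presented in \cite[Section~2.1]{Maz13}. Write $\phi=\psi_{k-1}\circ\dots\circ\psi_0$, where each $\psi_j$ is a Hamiltonian diffeomorphism with a generating function $f_j:\T^{2d}\to\R$. This means that the lift of $\psi_j$ sends $(x,y)$ to $(x',y')$ exactly when $x'-x=\partial_yf_j(x',y)$ and $y'-y=-\partial_xf_j(x',y)$. Put $E:=(\R^{2d})^k$ and $M_n:=E^n/\Z^{2d}$, where $\Z^{2d}$ acts diagonally. The \textbf{discrete symplectic action} in period $n$ is the function
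\begin{equation}\label{e:action}
F_n:M_n\to\R,\qquad
F_n=\sum_{j\in\Z_{kn}}\Big(\langle y_j,x_{j-1}-x_j\rangle+f_{j\bmod k}(x_j,y_j)\Big).
\end{equation}
Compared with \cite{Maz13}, we have shifted the index of the $x$-variables by one. We write $F:=F_1$.

The function $F_n$ satisfies the Palais--Smale condition and has a compact critical set. Its critical points correspond to the contractible fixed points of $\phi^n$, and its critical values are their actions. We denote by $S_n$ the set of these values, which is compact and of measure zero. The \textbf{average-action spectrum} is $\bigcup_n\frac1nS_n$. We also set
\[
M_n^t:=\{F_n\leq nt\},\qquad M_n^\infty:=M_n.
\]

We need two ways of rewriting \eqref{e:action}. For the first, view a point of $E^n$ as a cyclic sequence of blocks $\zeta_i\in E$. Let $X_i$ be the last $x$-variable and $Y_i$ the first $y$-variable of $\zeta_i$. Then
\begin{equation}\label{e:blocks}
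F_n(\zeta_0,\dots,\zeta_{n-1})=\sum_{i\in\Z_n}F(\zeta_i)+A_n,
\qquad A_n:=\sum_{i\in\Z_n}\langle Y_{i+1}-Y_i,X_i\rangle .
\end{equation}
The quadratic form $A_n$ does not change if the same vector of $E$ is added to all the blocks. Let
\[
V_n:=\Big\{v\in E^n\ \Big|\ \sum_i v_i=0\Big\},\qquad \|v\|^2:=\sum_i|v_i|^2,\qquad \|v\|_\infty:=\max_i|v_i|.
\]
We identify $M_1\times V_n$ with $M_n$ by $(\zeta,v)\mapsto(\zeta+v_0,\dots,\zeta+v_{n-1})$. The group $\Z_n$ permutes the blocks cyclically and preserves $F_n$. Its fixed set is $M_1\times\{0\}$, and $F_n(\zeta,0)=nF(\zeta)$. Hence the fixed set of $M_n^t$ is $M_1^t$.

For the second, observe that appending a point $(x_N,y_N)$ to a cyclic sequence of length $N$ increases $\sum_j\langle y_j,x_{j-1}-x_j\rangle$ by
\[
\langle y_N-y_0,x_{N-1}-x_N\rangle .
\]
The two factors are $\Z^{2d}$-invariant and can replace $(x_N,y_N)$ as coordinates. By repeating this, for $n<n'$ we identify $M_{n'}$ with $M_n\times\R^{2dk(n'-n)}$ in such a way that
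\begin{equation}\label{e:stabilization}
|F_{n'}-(F_n+Q)|\leq C_0(n'-n),\qquad C_0:=\sum_{j=0}^{k-1}\max|f_j|,
\end{equation}
where $Q$ is a non-degenerate quadratic form of index $dk(n'-n)$ on the second factor.

Whenever we study a given critical point $\zz$ of $F$, we use the following \textbf{normalization}. We take a lift of $\zz$ as the origin of $E$, and we subtract a constant from $f_0$ so that $F(0)=0$. This translates the spectrum and leaves \eqref{e:blocks} valid. For $r<1/2$, the open ball $B_r\subset E$ about the origin is identified with its image in $M_1$.

\subsection{The Morse indices}
Let $\zz$ be a critical point of $F$, and let $\zz^{\times n}=(\zz,\dots,\zz)$ be the corresponding critical point of $F_n$. We denote the Morse index and the nullity by $\mor$ and $\nul$, and the average Maslov index of $\zz$ by $\mu=\mu(\zz)$. The index theorem of Robbin and Salamon \cite{RS93} and the iteration inequalities of Liu and Long \cite{LL00} give
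\begin{equation}\label{e:index}
n(dk+\mu)-d\leq\mor(\zz^{\times n})\leq\mor(\zz^{\times n})+\nul(\zz^{\times n})\leq n(dk+\mu)+d
\end{equation}
for all $n\in\N$; see \cite[Section~2.3]{Maz13}. In particular $\nul(\zz^{\times n})\leq2d$.

By giving up a small proportion of the directions, we get estimates near $\zz^{\times n}$ that are uniform in the period.

\begin{prop}\label{p:taylor}
Let $\zz$ be a normalized critical point of $F$, and let $\gamma>0$. There exist $\epsilon>0$ and $r\in(0,1/2)$ such that, for all large $n$, there are mutually orthogonal $\Z_n$-invariant subspaces $V^+,V^-\subset V_n$ with $\dim V^\pm\geq(dk\mp\mu-\gamma)n$ and
\[
\pm\big(F_n(\zeta,v)-nF(\zeta)\big)\geq\epsilon\|v\|^2
\qquad\text{whenever } |\zeta|\leq r,\ v\in V^\pm,\ \|v\|_\infty\leq r .
\]
\end{prop}

\begin{proof}
By \eqref{e:blocks}, the Hessian of $F_n$ at the origin is an operator of the form $(\mathcal H_nv)_i=Bv_i+Tv_{i-1}+T^*v_{i+1}$, where the matrices $B=B^*$ and $T$ do not depend on $n$. The discrete Fourier transform turns it into the direct sum of the Hermitian matrices $\mathcal H(\lambda)=B+\lambda^{-1}T+\lambda T^*$ over the roots of $\lambda^n=1$. The Laurent polynomial $\det\mathcal H(\lambda)$ is not identically zero, because $\dim\ker\mathcal H_n\leq2d$ for all $n$. Thus it has finitely many zeros on the unit circle, and outside any neighborhood of them the eigenvalues of $\mathcal H(\lambda)$ are bounded away from $0$. It follows that, for some $\epsilon>0$ and all large $n$, at most $\gamma n/2$ eigenvalues of $\mathcal H_n$ lie in $(-4\epsilon,4\epsilon)$.

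The subspace $V_n$ is $\mathcal H_n$-invariant and has codimension $2dk$. Let $V^+$ and $V^-$ be the sums of the eigenspaces in $V_n$ with eigenvalues $\geq4\epsilon$ and $\leq-4\epsilon$ respectively. The bounds on their dimensions follow from \eqref{e:index}.

Choose $r$ so that, on $\overline B_{2r}$, the Hessian of $F$ stays within $2\epsilon$ of its value at the origin. Expand each term $F(\zeta+v_i)$ of \eqref{e:blocks} around $\zeta$. The linear terms cancel because $\sum v_i=0$, and we obtain
\[
\big|F_n(\zeta,v)-nF(\zeta)-\tfrac12\langle\mathcal H_nv,v\rangle\big|\leq\epsilon\|v\|^2
\]
for $|\zeta|\leq r$ and $\|v\|_\infty\leq r$. This gives the required inequalities.
\end{proof}

\subsection{Local homology}
The \textbf{local homology} of an isolated critical point $q$ of a smooth function $f$, with coefficients in a field, is
\[
\Loc_*(q):=H_*\big(\{f<f(q)\}\cup\{q\},\{f<f(q)\}\big).
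\]
We use the following standard facts; see \cite{GM69}, \cite[Chapter~I]{Cha93} and \cite[Section~2.4]{Maz13}.
\begin{itemize}
\item[(L1)] $\Loc_j(q)=0$ unless $\mor(q)\leq j\leq\mor(q)+\nul(q)$.
\item[(L2)] If $\Loc_j(q)\neq0$ for $j=\mor(q)+\nul(q)$, then $q$ is a strict maximum of $f$ on some smoothly embedded $j$-disc centered at $q$. This is the disc spanned by the null and negative coordinates in the generalized Morse lemma.
\item[(L3)] If $q$ has non-trivial local homology for $f$, then it does so for $-f$. Indeed, after a small perturbation the two groups are computed by dual Morse complexes.
\end{itemize}

\begin{prop}\label{p:injection}
Let $\zz$ be an isolated critical point of $F$ with $F(\zz)=0$. For all small $b>0$, the map $\Loc_*(\zz)\to H_*(\{F\leq b\},\{F<0\})$ induced by the inclusion is injective.
\end{prop}

\begin{proof}
Take a closed ball about $\zz$ containing no other critical point, and a smooth function $\chi:M_1\to[0,1]$ that vanishes near $\zz$ and equals $1$ outside this ball. For small $\lambda>0$, the function $F':=F-\lambda\chi$ has the same critical points as $F$. Choose $\lambda\notin S_1$. Then, for small $b>0$, the point $\zz$ is the only critical point of $F'$ with value in $[-b,b]$. By the deformation lemma \cite[Theorem~I.3.2]{Cha93}, the map $\Loc_*(\zz)\to H_*(\{F'\leq b\},\{F'<0\})$ is an isomorphism. Since $F'\leq F$, it factors through the map in the statement.
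\end{proof}

\subsection{Equivariant cohomology}\label{s:equivariant}
From now on $p$ is an odd prime, $G:=\Z_p$, and $H_G^*$ is Borel equivariant singular cohomology with coefficients in the field $\Z_p$. Let $u$ be a generator of $H^2(BG)$. If $G$ acts trivially on a pair $(Z,Z')$, then $H^*_G(Z,Z')=H^*(Z,Z')\otimes H^*(BG)$, and multiplication by $u$ is injective on this module. A real representation $W$ with $W^G=0$ is a sum of non-trivial complex characters, so its Euler class $e(W)$ is a non-zero multiple of $u^{\dim W/2}$.

We need the localization theorem in the following form \cite[Theorem~VII.1.5]{Bre72}.
\begin{itemize}
\item[(S)] Let $G$ act smoothly on a finite-dimensional manifold $P$, and let $P'$ be an invariant submanifold that is closed as a subset. Both may have boundary. If $H^j(P,P';\Z_p)=0$ for all $j>N$, then the restriction $H^j_G(P,P')\to H^j_G(P^G,P'^G)$ is an isomorphism for all $j>N$.
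\end{itemize}

Our cohomology classes will be defined by equations. Let $\Omega$ be an invariant open subset of a $G$-space $P$, and let $\sigma:\Omega\to W$ be a $G$-map to an oriented representation. Assume that $K:=\sigma^{-1}(0)$ is closed in $P$. Pulling back the Thom class of $W$ and using excision, we obtain
\[
[\sigma]\in H_G^{\dim W}(\Omega,\Omega\setminus K)\cong H_G^{\dim W}(P,P\setminus K).
\]
This class is compatible with restriction to invariant subspaces of $P$. It does not change if $\Omega$ is replaced by a smaller invariant neighborhood of $K$.

The next proposition allows us to impose an equivariant equation before estimating the action, at a cost in degree equal to the number of scalar equations.

\begin{prop}\label{p:cutting}
Let $(P,P')$ be a $G$-pair with $H^j(P,P';\Z_p)=0$ for $j<N$. Let $h:P\to M_p$ and $\sigma:P\to W$ be $G$-maps, where $W$ is a representation with $W^G=0$. Let $a<b\leq\infty$, and assume that
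\[
F_p\circ h<bp\ \text{ on }\sigma^{-1}(0),\qquad F_p\circ h<ap\ \text{ on }P'\cap\sigma^{-1}(0).
\]
Then $h^*:H^j_G(M_p^b,M_p^a)\to H^j_G(P^G,P'^G)$ is zero for $j<N-\dim W$.
\end{prop}

\begin{proof}
The set $K:=\sigma^{-1}(0)$ contains $P^G$, so the homomorphism is well defined. Consider the open sets $U:=\{F_p\circ h<bp\}\supset K$ and $U':=\{F_p\circ h<ap\}$. For $\theta\in H^j_G(M_p^b,M_p^a)$, we have
\[
h^*\theta\smile[\sigma]\in H_G^{j+\dim W}\big(U,U'\cup(U\setminus K)\big)\cong H_G^{j+\dim W}\big(P,U'\cup(P\setminus K)\big).
\]
Since $P'\subset U'\cup(P\setminus K)$, this class can be restricted to $(P,P')$. The restriction vanishes if $j+\dim W<N$, by the Serre spectral sequence of the Borel construction. Its further restriction to $(P^G,P'^G)$ is $h^*\theta\smile e(W)$. Multiplication by $e(W)$ is injective there, so $h^*\theta=0$ in $H^j_G(P^G,P'^G)$.
\end{proof}

One equation will be used repeatedly. For $r>0$, an integer $1\leq m<p$, and a sequence $v=(v_i)_{i\in\Z_p}$ in a Euclidean space, set
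\[
\sigma_{m,r}(v):=\Big(\sum_{i\in\Z_p}\lambda^{il}\max\{|v_i|-\tfrac r2,0\}\Big)_{l=1,\dots,m}\in\C^m,
\qquad \lambda:=e^{2\pi\sqrt{-1}/p}.
\]
This is a $G$-map to a sum of $m$ non-trivial characters. Any $m$ columns of the $m\times p$ matrix $(\lambda^{il})$ are linearly independent, by Vandermonde's determinant. Therefore
\begin{equation}\label{e:spread}
\sigma_{m,r}(v)=0\ \text{ and }\ \|v\|_\infty=r
\quad\Longrightarrow\quad
\#\{i\ |\ |v_i|>\tfrac r2\}>m .
\end{equation}

\subsection{Gaps in the spectrum}\label{s:gaps}
Fix a set $\K=\{n_1<n_2<\dots\}\subset\N$ that contains infinitely many primes. We call $t\in\R$ a \textbf{gap value} if
\[
\lim_{i\to\infty}\frac{\dist(n_it,S_{n_i})}{n_{i+1}-n_{i-1}}=\infty .
\]
By convention, $+\infty$ is a gap value too. Since $nS_1\subset S_n$, no element of $S_1$ is a gap value.

\begin{rem}\label{r:gaps}
Let $I$ be an interval of positive length that contains no gap values.

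If $\K=\N$, then for each $t\in I$ there is a constant $C$ such that, for infinitely many $n$, some contractible $n$-periodic point has average action within $C/n$ of $t$.

If $\K$ is the set of primes, then $n_{i+1}-n_{i-1}=o(n_i)$ by the prime number theorem. Hence each $t\in I$ is a limit of average actions of contractible $p$-periodic points, along a sequence of primes $p\to\infty$. If $t\notin S_1$, these points are eventually not fixed, so they have basic period $p$. Since $I\setminus S_1$ is dense in $I$, a diagonal argument gives points of prime basic period for every $t\in I$.
\end{rem}

\begin{prop}\label{p:gap}
Let $a<b\leq\infty$ be gap values. There exists $D\in\N$ such that, for all large primes $p\in\K$, the restriction
\[
H^j_G(M_p^b,M_p^a)\to H^j_G(M_1^b,M_1^a)
\]
is an isomorphism in all degrees $j>dkp+D$.
\end{prop}

\begin{proof}
Let $n<n'$ be consecutive elements of $\K$, and let $g:=F_n+Q$ be as in \eqref{e:stabilization}. The function $g$ satisfies the Palais--Smale condition, and its set of critical values is $S_n$. Consider the pairs
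\begin{align*}
P(s)&:=(\{g\leq nb+s\},\{g\leq na+s\}),\\
P'(s)&:=(\{F_{n'}\leq n'b+s\},\{F_{n'}\leq n'a+s\}).
\end{align*}
Put $\rho:=(C_0+|a|+|b|)(n'-n)$, omitting $|b|$ if $b=\infty$. By \eqref{e:stabilization},
\[
P(0)\subset P'(\rho)\subset P(2\rho)\subset P'(3\rho).
\]
By the definition of gap value, there is $n_*\in\K$ such that, if $n\geq n_*$, then $\dist(nt,S_n)>3\rho$ and $\dist(n't,S_{n'})>3\rho$ for each finite $t\in\{a,b\}$. The inclusions $P(0)\subset P(2\rho)$ and $P'(0)\subset P'(\rho)\subset P'(3\rho)$ then induce isomorphisms in cohomology. Hence so does $P'(\rho)\subset P(2\rho)$, and with any coefficients
\[
H^j(M_{n'}^b,M_{n'}^a)\cong H^j(P(0))\cong H^{j-dk(n'-n)}(M_n^b,M_n^a).
\]
The last isomorphism is the usual shift by the index of $Q$, which can be checked one variable at a time. Adding $s^2$ to a function does not change the homotopy type of its sublevel sets. After adding $-s^2$, a pair of regular sublevel sets is the union of two acyclic pairs, given by $s\geq0$ and $s\leq0$, which intersect in the original pair. The Mayer--Vietoris sequence then gives a shift by one.

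Thus $H^{dkn+*}(M_n^b,M_n^a)$ is the same for all $n\in\K$ with $n\geq n_*$. Since $\dim M_{n_*}=2dkn_*$, we conclude that $H^j(M_n^b,M_n^a)=0$ for $j>dkn+D$, where $D:=dkn_*$ does not depend on the coefficients. Now apply (S).
\end{proof}

\section{Symplectically degenerate maxima}\label{s:sdm}

\subsection{Definition and basic properties}\label{s:def}
In \cite{Maz13}, a point $z\in\T^{2d}$ is called a \textbf{symplectically degenerate maximum} if, for a suitable factorization of $\phi$,
\begin{itemize}
\item[(SDM1)] $z$ is a strict local maximum of each of $f_0,\dots,f_{k-1}$;
\item[(SDM2)] $\Loc_{dkn+d}(\zz^{\times n})\neq0$ for infinitely many $n$, where $\zz:=z^{\times k}$.
\end{itemize}
As always, local homology refers to isolated critical points. We will only need the following two properties of a critical point $\zz$ of $F$. Neither requires $\zz$ or its iterates to be isolated.
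\begin{itemize}
\item[(M1)] $\mu(\zz)=0$.
\item[(M2)] There is a smooth embedding $h:\D\to M_1$ of the closed unit ball $\D\subset\R^{dk+d}$ such that $h(0)=\zz$ and $F\circ h<F(\zz)$ on $\D\setminus\{0\}$.
\end{itemize}

\begin{prop}\label{p:M}
Properties \textup{(M1)} and \textup{(M2)} hold in each of the following cases:
\begin{itemize}
\item[(i)] $\zz=z^{\times k}$, where $z$ is a symplectically degenerate maximum;
\item[(ii)] $\zz$ is an isolated critical point of $F$ with $\mu(\zz)=0$ and $\Loc_{dk+d}(\zz)\neq0$.
\end{itemize}
\end{prop}

Case (ii) corresponds to the homological definition of a symplectically degenerate maximum used in \cite{GG09}.

\begin{proof}
In case (i), (SDM2), (L1) and \eqref{e:index} give $0\leq n\mu\leq2d$ for infinitely many $n$, so $\mu=0$. On the $(dk+d)$-dimensional subspace $\{y_0=\dots=y_{k-1}\}$ of $E$, the quadratic terms of $F$ cancel and $F=\sum_jf_j(x_j,y_0)$. By (SDM1), a small disc about $\zz$ in this subspace satisfies (M2).

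In case (ii), (L1) and \eqref{e:index} give $\mor(\zz)+\nul(\zz)=dk+d$, and (M2) follows from (L2).
\end{proof}

For the rest of this section, $\zz$ is a normalized critical point satisfying (M1) and (M2). Let $E^+$ be the positive eigenspace of the Hessian of $F$ at the origin, and let $\Pi:E\to(E^+)^\perp$ be the orthogonal projection. By (M1) and \eqref{e:index}, the codimension of $E^+$ is at most $dk+d$. The Hessian is non-positive on the image of $\mathrm dh(0)$, which therefore meets $E^+$ trivially. Hence the codimension is exactly $dk+d$, and $\Pi\circ\mathrm dh(0)$ is an isomorphism.

Fix $R\in(0,1/2)$ and $\kappa>0$ such that
\begin{equation}\label{e:kappa}
F(\zeta)\geq\kappa|\zeta|^2\qquad\text{for all }\zeta\in E^+\cap\overline B_R .
\end{equation}
After shrinking the disc we may assume that $h(\D)\subset B_R$. For $a<0<b<\kappa R^2$, the zero set of $\Pi$ in $B_R\cap M_1^b$ is compact and disjoint from $M_1^a$, by \eqref{e:kappa}. The construction of Section~\ref{s:equivariant}, in ordinary cohomology, gives a class
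\[
\theta_1:=[\Pi]\in H^{dk+d}(M_1^b,M_1^a;\Z_p).
\]
The classes obtained for different $b$ restrict to one another. The map $\Pi\circ h$ vanishes only at $0$, and this zero is non-degenerate. Therefore, whenever $h(\partial\D)\subset M_1^a$,
\begin{equation}\label{e:pairing}
h^*\theta_1\neq0\quad\text{in }H^{dk+d}(\D,\partial\D;\Z_p).
\end{equation}

\subsection{Two examples}\label{s:examples}
Let $\phi$ be the time-one map of an autonomous Hamiltonian on $\T^2$ that equals $-I^2$ near the origin, where $I=\pi(x^2+y^2)$. This is the model of a symplectically degenerate maximum. The circle enclosing area $I$ makes $2I$ turns per unit time, so it consists of periodic points when $I$ is rational. Their average action is $-I^2+2I\cdot I=I^2$. These numbers are dense in an interval $[0,\delta]$. Theorem~\ref{t:main} says that this feature persists without integrability and in every dimension.

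Next, let $\phi$ be the shear of $\T^{2d}$ with the single generating function $f_0=\epsilon\cos(4\pi y^1)$, where $y^1$ is the first component of $y$. Its contractible periodic points are exactly the critical points of $f_0$, so its average-action spectrum is $\{-\epsilon,\epsilon\}$. The maxima of $f_0$ satisfy (M1), and they satisfy (M2) with a non-strict inequality. Thus strictness cannot be dropped from (M2), nor finiteness from Theorem~\ref{t:conley}. The sublevel sets of $F=f_0$ have two components between the levels $-\epsilon$ and $\epsilon$, so here the barcode has a finite bar whose interior misses the spectrum.

\subsection{Density of the average-action spectrum}
We first show that equivariant classes cannot detect the disc $h$ until their Maslov degree $j-dkp$ is a definite fraction of $p$. Recall that $M_1$ is identified with the fixed set of $M_p$.

\begin{lem}[Equivariant vanishing]\label{l:vanishing}
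For every $b\in(0,\infty]$ there exist $\alpha>0$ and $\gamma\in(0,1)$ with the following properties. We have $h(\partial\D)\subset M_1^{-\alpha}$, and for all large primes $p$ the homomorphism
\[
h^*:H^j_G(M_p^b,M_p^a)\to H^j_G(\D,\partial\D)
\]
is zero whenever $-\alpha\leq a<0$ and $j\leq(dk+\gamma)p$.
\end{lem}

\begin{proof}
By (M2) there is $\beta>0$ such that $F(h(t))\leq-2\beta$ for $|t|\geq1/2$. For $\nu>0$, set
\[
g_\nu:=F\circ h+\pi\nu|h|^2,\qquad \eta(\nu):=\max_\D g_\nu\geq0 .
\]
We have $\eta(\nu)=o(\nu)$ as $\nu\to0$. Indeed, given $\rho>0$, for small $\nu$ the function $g_\nu$ is negative where $|h|\geq\rho$, and it is at most $\pi\nu\rho^2$ elsewhere. We can therefore fix $\nu\in(0,1/4)$ such that
\[
g_\nu(t)\leq-\beta\ \text{ for }|t|\geq\tfrac12,\qquad \eta:=\eta(\nu)<\min\{b,\beta\nu/4\}.
\]
We put $\alpha:=\beta\nu/4$ and $\gamma:=\nu/2$. Clearly $h(\partial\D)\subset M_1^{-\alpha}$.

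Let $L:=\lfloor\nu p\rfloor$ and $m:=\lceil\nu p/2\rceil$. Let $W\subset(\R^d)^p$ be the orthogonal complement of the $\R^d$-valued trigonometric polynomials on $\Z_p$ of degree at most $L$. Then $W^G=0$ and $\dim W=d(p-2L-1)$. On the product $P:=\D^p$, consider the $G$-maps
\begin{align*}
\tilde h&:P\to M_p, & \tilde h(t)&:=(h(t_0),\dots,h(t_{p-1})),\\
\sigma&:P\to W\oplus\C^m, & \sigma(t)&:=\big(\pr_W(Y),\sigma_{m,1}(t)\big).
\end{align*}
Here and below, $X=(X_i)$ and $Y=(Y_i)$ are the variables of the blocks $h(t_i)\in E$ that appear in \eqref{e:blocks}. The fixed pair of $(P,\partial P)$ is the diagonal copy of $(\D,\partial\D)$, and $\tilde h$ restricts to $h$ on it.

Suppose that $\sigma(t)=0$. Then $Y$ is a trigonometric polynomial of degree at most $L$, so Parseval's identity gives
\[
\Big(\sum_i|Y_{i+1}-Y_i|^2\Big)^{1/2}\leq\frac{2\pi L}p\|Y\|\leq2\pi\nu\|Y\|.
\]
Hence $|A_p|\leq2\pi\nu\|X\|\,\|Y\|\leq\pi\nu\sum_i|h(t_i)|^2$, and by \eqref{e:blocks}
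\[
F_p(\tilde h(t))\leq\sum_i g_\nu(t_i)\leq\eta p<bp .
\]
If moreover $t\in\partial P$, then $\|t\|_\infty=1$. By \eqref{e:spread}, more than $m$ of the $t_i$ have norm larger than $1/2$. In this case
\[
F_p(\tilde h(t))\leq\eta p-m\beta<\tfrac14\beta\nu p-\tfrac12\beta\nu p=-\alpha p\leq ap .
\]

The space $P$ is a topological disc of dimension $(dk+d)p$. By Proposition~\ref{p:cutting}, $h^*$ vanishes in all degrees smaller than
\[
(dk+d)p-d(p-2L-1)-2m=dkp+d(2L+1)-2m>dkp+\nu p-3 .
\]
For large $p$, the last number exceeds $(dk+\gamma)p$.
\end{proof}

In the opposite direction, if the upper level is close enough to the action of $\zz$, then the disc is detected in a Maslov degree that is a small positive fraction of $p$.

\begin{lem}\label{l:class}
For every $\gamma\in(0,1)$ there exists $b_0\in(0,\kappa R^2)$ with the following property. For all large primes $p$ and all $a<0<b\leq b_0$, there is a class $\theta\in H^j_G(M_p^b,M_p^a)$ with
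\[
(dk+\gamma/4)p\leq j\leq(dk+\gamma)p
\]
whose restriction to $(M_1^b,M_1^a)$ equals $\theta_1\otimes u^l$ for some $l\geq0$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{p:taylor} with $\gamma/4$ in place of $\gamma$, and decrease $r$ so that $r\leq R$. Let $W$ be the orthogonal complement of $V^+$ in $V_p$. Then $W^G=0$. Since $\mu=0$ and $V^-\subset W$, we have
\[
(dk-\gamma/4)p\leq\dim W\leq(dk+\gamma/4)p .
\]
Put $m:=\lceil\gamma p/4\rceil$ and
\[
\Omega:=\{(\zeta,v)\in M_1\times V_p\ |\ \zeta\in B_r,\ \|v\|_\infty<r\}.
\]
Consider the $G$-map
\[
\sigma:\overline\Omega\to(E^+)^\perp\oplus W\oplus\C^m,\qquad
\sigma(\zeta,v):=\big(\Pi\zeta,\pr_W(v),\sigma_{m,r}(v)\big).
\]
The dimension of its target is $j:=dk+d+\dim W+2m$, which satisfies the required bounds for large $p$.

At a zero of $\sigma$ we have $\zeta\in E^+$ and $v\in V^+$. By Proposition~\ref{p:taylor} and \eqref{e:kappa},
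\[
F_p(\zeta,v)\geq\kappa p|\zeta|^2+\epsilon\|v\|^2\geq0 .
\]
Thus the zeros avoid $M_p^a$. At a zero on $\partial\Omega$, either $|\zeta|=r$ or $\|v\|_\infty=r$. In the second case \eqref{e:spread} gives $\|v\|^2\geq mr^2/4\geq\gamma pr^2/16$. In both cases
\[
F_p(\zeta,v)\geq2b_0p,\qquad\text{where }b_0:=\tfrac12r^2\min\{\kappa,\epsilon\gamma/16\}.
\]
Hence, for $b\leq b_0$, the zero set of $\sigma$ in $\Omega\cap M_p^b$ is compact, and we obtain a class $[\sigma]\in H^j_G(M_p^b,M_p^a)$.

On the fixed set we have $\sigma(\zeta,0)=(\Pi\zeta,0,0)$. Since $b<\kappa r^2$, all the zeros of $\Pi$ in $B_R\cap M_1^b$ lie in $B_r$. Therefore $[\sigma]$ restricts to $\theta_1\otimes e(W\oplus\C^m)$, and a non-zero multiple of $[\sigma]$ is the desired class.
\end{proof}

We can now prove the precise form of the main theorem. Theorem~\ref{t:main} follows from it, from Proposition~\ref{p:M}(i), and from Remark~\ref{r:gaps} with $\K$ the set of primes.

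\begin{thm}\label{t:precise}
Let $\zz$ be a critical point of $F$ satisfying \textup{(M1)} and \textup{(M2)}, and let $c:=F(\zz)$. Let $\K=\{n_1<n_2<\dots\}\subset\N$ contain infinitely many primes. Then there exists $\delta>0$ such that
\[
\liminf_{i\to\infty}\frac{\dist(n_it,S_{n_i})}{n_{i+1}-n_{i-1}}<\infty
\qquad\text{for all }t\in[c,c+\delta].
\]
If $k=1$, or if $c=\max S_1$, then $\delta$ can be chosen so that this holds for all $t\in[c-\delta,c+\delta]$.
\end{thm}

\begin{proof}
We normalize $\zz$, so that $c=0$. Suppose that the first assertion fails. Since $0$ is not a gap value, there are arbitrarily small positive gap values. We make the following choices, in this order:
\begin{itemize}
\item a gap value $b'\in(0,\kappa R^2)$;
\item the constants $\alpha$ and $\gamma$ given by Lemma~\ref{l:vanishing} for the level $b'$, and $a:=-\alpha$;
\item the constant $b_0$ given by Lemma~\ref{l:class} for this $\gamma$;
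\item a gap value $b$ with $0<b<\min\{b_0,b'\}$;
\item the constant $D$ given by Proposition~\ref{p:gap} for the gap values $b<b'$;
\item a prime $p\in\K$, large enough for these three statements, with $\gamma p/4>D$.
\end{itemize}

Let $\theta\in H^j_G(M_p^b,M_p^a)$ be the class of Lemma~\ref{l:class}. The exact sequences of the triples form a commutative diagram
\[
\begin{array}{ccccc}
H^j_G(M_p^{b'},M_p^a)&\longrightarrow&H^j_G(M_p^b,M_p^a)&\overset{\partial}{\longrightarrow}&H^{j+1}_G(M_p^{b'},M_p^b)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
H^j_G(M_1^{b'},M_1^a)&\longrightarrow&H^j_G(M_1^b,M_1^a)&\overset{\partial}{\longrightarrow}&H^{j+1}_G(M_1^{b'},M_1^b).
\end{array}
\]
The middle vertical arrow sends $\theta$ to $\theta_1\otimes u^l$. Since $b'<\kappa R^2$, this class extends to $(M_1^{b'},M_1^a)$, so $\partial(\theta_1\otimes u^l)=0$. The right vertical arrow is injective by Proposition~\ref{p:gap}, because $j\geq(dk+\gamma/4)p>dkp+D$. Hence $\partial\theta=0$, and $\theta$ extends to a class $\theta'\in H^j_G(M_p^{b'},M_p^a)$. By \eqref{e:pairing},
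\[
h^*\theta'=h^*\theta_1\otimes u^l\neq0 .
\]
Since $j\leq(dk+\gamma)p$, this contradicts Lemma~\ref{l:vanishing}.

For the second assertion, note that under either extra hypothesis $\theta_1$ extends to $(M_1,M_1^a)$ for every $a<0$. If $k=1$, then $E^+=0$, so the zero set of $\Pi$ is a single point and $[\Pi]$ is defined on all of $M_1$. If $\max S_1=0$, then $M_1^b$ is a deformation retract of $M_1$ for every $b>0$.

Let $\alpha$ and $\gamma$ be given by Lemma~\ref{l:vanishing} for the level $\infty$, and suppose that $a\in[-\alpha,0)$ is a gap value. Let $D$ be given by Proposition~\ref{p:gap} for the gap values $a<\infty$. For a large prime $p\in\K$, choose $l$ so that the degree $j$ of $\theta_1\otimes u^l$ satisfies $dkp+D<j\leq(dk+\gamma)p$. By Proposition~\ref{p:gap}, this class is the restriction of a class in $H^j_G(M_p,M_p^a)$. Together with \eqref{e:pairing}, this again contradicts Lemma~\ref{l:vanishing}. Thus $[-\alpha,0)$ contains no gap values.
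\end{proof}

\subsection{Symplectically degenerate minima}\label{s:minima}
The arguments above apply equally to the functions $-F_n$. Formula \eqref{e:blocks} holds for them with $-A_n$ in place of $A_n$, and the sign of $A_n$ was never used. In \eqref{e:stabilization} the forms $Q$ and $-Q$ have the same index. Finally, \eqref{e:index} holds for $-F_n$ with $-\mu$ in place of $\mu$, because $\dim M_n=2dkn$. Consequently, if $\phi$ has a symplectically degenerate minimum with action $c$, in the sense of \cite[Section~3.4]{Maz13}, then the conclusion of Theorem~\ref{t:main} holds on an interval $[c-\delta,c]$.

\section{The Conley conjecture}\label{s:conley}

To prove Theorem~\ref{t:conley} we must also treat fixed points with non-zero average Maslov index. For these we obtain an interval on at least one side of the action. Gap values refer to a fixed set $\K$ as in Section~\ref{s:gaps}.

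\begin{thm}\label{t:nonzero}
Let $\zz$ be an isolated critical point of $F$ with $\mu(\zz)\neq0$ and with non-trivial local homology over $\Q$. Set $c:=F(\zz)$. Then, for some $\delta>0$, at least one of the intervals $[c-\delta,c]$ and $[c,c+\delta]$ contains no gap values. In particular, the average-action spectrum is dense in an interval of positive length with endpoint $c$.
\end{thm}

\begin{proof}
By (L3) and Section~\ref{s:minima}, we may assume that $\mu>0$. We normalize $\zz$ and apply Proposition~\ref{p:taylor} with $\gamma:=\min\{\mu,1\}/5$. We obtain constants $\epsilon$ and $r$ and, for all large primes $p$, a subspace $V^-\subset V_p$ with $\dim V^-\geq(dk+4\gamma)p$.

By excision, there is an integral relative cycle $\xi$ of $(\{F<0\}\cup\{0\},\{F<0\})$ that is supported in $B_r$ and is non-zero in rational local homology. Choose $\alpha\in(0,\epsilon\gamma r^2/4)$ such that $F<-\alpha$ on the compact support of $\partial\xi$. Then $\xi$ is a relative cycle of the pair
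\[
Z:=B_r\cap\{F\leq0\},\qquad Z':=B_r\cap\{F<-\alpha\}.
\]

Suppose that the theorem fails. Then there are gap values $a\in(-\alpha,0)$ and $b>0$, with $b$ small enough for Proposition~\ref{p:injection}. By that proposition, $\xi$ has infinite order in $H_*(M_1^b,M_1^a;\Z)$. This group is finitely generated, since $a$ and $b$ are regular values and $F$ satisfies the Palais--Smale condition. Hence $\xi$ remains non-zero modulo every large prime $p$. For such $p$ there is a homogeneous class $\vartheta\in H^*(M_1^b,M_1^a;\Z_p)$ whose restriction to $(Z,Z')$ is non-zero.

Let $p\in\K$ be a large prime, and let $D$ be given by Proposition~\ref{p:gap}. Choose $l$ so that the degree $j$ of $\vartheta\otimes u^l$ satisfies $dkp+D<j\leq(dk+\gamma)p$. By Proposition~\ref{p:gap}, this class extends to $(M_p^b,M_p^a)$. Therefore the restriction
\begin{equation}\label{e:nonzero}
H^j_G(M_p^b,M_p^a)\to H^j_G(Z,Z')
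\end{equation}
is non-zero.

On the other hand, consider the convex body $\Delta:=\{v\in V^-\ |\ \|v\|_\infty\leq r\}$ and the $G$-pair
\[
(P,P'):=\big(Z\times\Delta,\ (Z'\times\Delta)\cup(Z\times\partial\Delta)\big)
\]
in $M_1\times V_p=M_p$. Its fixed pair is $(Z,Z')$. By the K\"unneth formula, its cohomology vanishes in degrees smaller than $\dim V^-$. Set $m:=\lceil\gamma p\rceil$ and $\sigma(\zeta,v):=\sigma_{m,r}(v)$. On $P$ we have
\[
F_p(\zeta,v)\leq pF(\zeta)-\epsilon\|v\|^2\leq0<bp .
\]
At a zero of $\sigma$ in $P'$, either $F(\zeta)<-\alpha$, or $\|v\|^2\geq\gamma pr^2/4$ by \eqref{e:spread}. In both cases $F_p(\zeta,v)<-\alpha p<ap$. By Proposition~\ref{p:cutting}, the map \eqref{e:nonzero} vanishes in all degrees smaller than
\[
\dim V^--2m\geq(dk+2\gamma)p-2 .
\]
For large $p$ this range includes $j$, which is a contradiction. The last assertion follows from Remark~\ref{r:gaps}.
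\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conley}]
The change of variables that led to \eqref{e:stabilization} also identifies $M_1$ with $\T^{2d}\times\R^{2d(k-1)}$ so that $|F-Q|\leq C_0$, where $Q$ is a non-degenerate quadratic form of index $d(k-1)$ on the second factor. Comparing the sublevel sets of $F$ and $Q$ as in the proof of Proposition~\ref{p:gap}, we find that for $a$ sufficiently negative
\[
H_{dk+d}(M_1,M_1^a;\Q)\cong H_{2d}(\T^{2d};\Q)\neq0 .
\]
By assumption, $F$ has finitely many critical points. By the Morse inequalities, one of them, say $\zz$, has $\Loc_{dk+d}(\zz)\neq0$ over $\Q$.

Let $\K$ be the set of primes. If $\mu(\zz)\neq0$, we apply Theorem~\ref{t:nonzero}. If $\mu(\zz)=0$, we apply Proposition~\ref{p:M}(ii) and Theorem~\ref{t:precise}. In both cases we find an interval of positive length without gap values, and Remark~\ref{r:gaps} completes the proof.
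\end{proof}

\begin{rem}
The average-action spectrum of $\phi^n$ is $n$ times that of $\phi$. Hence the statements on the density of the spectrum in Theorems~\ref{t:main} and~\ref{t:nonzero} also hold for a periodic point that satisfies the hypotheses as a fixed point of some iterate, with $c$ its average action.
\end{rem}

\end{document}
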